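\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,latexsym}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\PP}{\mathcal P}

\begin{document}

\title[Decycling sets in planar graphs]{A sharp bound for decycling sets in planar graphs of given girth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dross, Montassier and Pinlou conjectured that a planar graph with $m$ edges and girth $g$ can be turned into a forest by deleting at most $m/g$ vertices. This was known for $g\leqslant 5$. We prove it for every $g$. More generally, $m/g+\gamma/2$ vertices suffice in a graph of Euler genus $\gamma$, and the edges may have arbitrary nonnegative lengths. By the same method we prove a conjecture of Nedela, Seifrtov\'a and \v{S}koviera: every $3$-connected upper-embeddable cubic graph has an induced tree whose deletion leaves at most one edge.
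\end{abstract}

\keywords{Feedback vertex set, induced forest, girth, planar graphs, cubic graphs, maximum genus}

\maketitle

\section{Introduction}

All graphs are finite, and they are simple unless they are called multigraphs. Our terminology follows Diestel \cite{Diestel}. A set $D\subseteq V(G)$ is \textit{decycling} (or a \textit{feedback vertex set}) if $G-D$ is a forest, and $\varphi(G)$ is the least size of such a set. The \textit{cycle rank} of a multigraph $G$ with $c$ components is $\beta(G)=|E(G)|-|V(G)|+c$.

In 2016, Dross, Montassier and Pinlou \cite{DMP} conjectured that $\varphi(G)\leqslant m/g$ for every planar graph $G$ with $m$ edges and girth $g$. Counting faces gives $2m/g$, and they improved this to $4m/(3g)$. The case $g=3$ of the conjecture follows from a theorem of Alon, Kahn and Seymour \cite{AKS}, and the case $g=4$ from a theorem of Alon, Mubayi and Thomas \cite{AMT}. Kelly and Liu \cite{KL} proved the case $g=5$. Recently Dreyer, Pinlou and Valicov \cite{DPV} proved a directed analogue. To our knowledge, the conjecture itself has remained open for every $g\geqslant 6$.

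Our plan has a parallel in Florek's work \cite{Florek} on Barnette's conjecture, which has since been proved \cite{OpenAI}. By a theorem of Stein \cite{Stein}, that conjecture asks for a partition of an Eulerian plane triangulation into two induced forests. Florek passes to a smaller graph by removing pieces in which there is always a free choice. He then gives a compatibility condition under which a solution for the smaller graph extends over the pieces one by one. We treat decycling sets in a similar way. Here the smaller graph is obtained by contracting the pieces, and the free choice is one vertex of the decycling set in each piece.

For $U\subseteq V(G)$ we write $\beta(U)=\beta(G[U])$ and $w(U)=\lceil\beta(U)/2\rceil$. The set $U$ is \textit{odd} (\textit{even}) if $\beta(U)$ is odd (even, respectively). A partition $\PP$ of $V(G)$ is \textit{connected} if each of its parts induces a connected subgraph. In this case $G/\PP$ is the loopless multigraph obtained by contracting every part to a vertex. We identify its edges with the edges of $G$ joining different parts.

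\begin{definition}\label{def:compatible}
Let $\PP$ be a connected partition of $V(G)$ and, for each $P\in\PP$, let $D_P$ be a decycling set of $G[P]$. The sets $D_P$ are \textit{compatible} with $\PP$ if the edges of $G/\PP$ which have no end in $\bigcup_{P}D_P$ form a forest in $G/\PP$.
\end{definition}

The following lemma is proved in Section 2.

\begin{lemma}\label{lem:compatible}
If the sets $D_P$ are compatible with $\PP$, then their union is a decycling set of $G$.
\end{lemma}

Let $\Phi(G)$ be the maximum of $\sum_{P\in\PP}w(P)$ over all connected partitions $\PP$ of $V(G)$. A partition attaining this maxim is called \textit{optimal}. In Section 2 we use optimal partitions to prove the following.

\begin{theorem}\label{thm:minmax}
Every graph $G$ satisfies $\varphi(G)\leqslant\Phi(G)$. Equality holds if $\Delta(G)\leqslant 3$.
\end{theorem}

Theorem \ref{thm:minmax} belongs to the theory of maximum genus, and we claim only its proof and its applications. By Nebesk\'y's formula \cite{Nebesky}, $\Phi(G)=\beta(G)-\gamma_M(G)$ for a connected graph $G$, where $\gamma_M(G)$ is the maximum genus. The inequality can then be deduced from Xuong's theorem \cite{Xuong}, and for cubic graphs the equality is due to Huang and Liu \cite{HL}. Our proof uses no embeddings, and we need its steps again in Section~3. It combines critical pieces with a transversal theorem, as does Anderson's proof \cite{Anderson} of Tutte's $1$-factor theorem.

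The point of Theorem \ref{thm:minmax} is that, in a plane graph, the loss caused by rounding $\beta(P)/2$ upwards is paid for by the outer face of $G[P]$. This works on every surface. Recall that the \textit{Euler genus} of $G$ is the least $\gamma$ such that $G$ embeds in a closed surface of Euler characteristic $2-\gamma$.

\begin{theorem}\label{thm:lengths}
Let $G$ be a graph of Euler genus $\gamma$. Suppose that its edges have nonnegative real lengths $\ell(e)$, and that every cycle has length at least $1$. Then
\[
\varphi(G)\leqslant\sum_{e\in E(G)}\ell(e)+\frac{\gamma}{2}.
\]
\end{theorem}

The case $\gamma=0$, $\ell\equiv 1/g$ is our main result.

\begin{theorem}\label{thm:main}
Let $G$ be a planar graph with $n$ vertices, $m$ edges and finite girth at least $g\geqslant3$. Then
\[
\varphi(G)\leqslant\frac mg\leqslant\frac{n-2}{g-2}.
\]
\end{theorem}

Both inequalities are equalities for the $g$-cycle. They are also equalities for $K_4$, the cube and the dodecahedron, with each edge replaced by a path of one fixed length. The M\"obius--Kantor graph is toroidal and has $m=24$, $g=6$ and $\varphi=5$, so it attains the bound $m/g+\gamma/2$. In terms of $n$, the case $g=5$ is the bound $(n-2)/3$ of \cite{KL}. We do not settle the conjecture of Kowalik, Lu\v{z}ar and \v{S}krekovski \cite{KLS} that $3n/10$ vertices suffice in this case.

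Jones' conjecture (see \cite{KLL}) states that a planar graph with at most $k$ vertex-disjoint cycles has a decycling set of size at most $2k$. Bonamy et al.\ \cite{Bonamy} proved it for $\Delta(G)\leqslant3$, where edge-disjoint cycles are vertex-disjoint. We extend their theorem as follows.

\begin{corollary}\label{cor:packing}
Every planar graph $G$ has at least $\varphi(G)/2$ pairwise edge-disjoint cycles.
\end{corollary}

We next turn to cubic graphs. A connected graph is \textit{upper-embeddable} if it has a cellular embedding with at most two faces in an orientable surface. A partition $\{A,J\}$ of the vertex set of a cubic graph is a \textit{coherent decycling partition} if $A$ induces a tree and $J$ induces at most one edge. Such partitions are used to construct Hamilton paths and cycles in cubic graphs on surfaces (see \cite{NSS}). Strengthening a theorem of Payan and Sakarovitch \cite{PS}, Nedela, Seifrtov\'a and \v{S}koviera \cite{NSS} found one in every cyclically $4$-edge-connected cubic graph. They conjectured that for $3$-connected cubic graphs the existence of such a partition is equivalent to upper-embeddability, and they showed that this fails for $2$-connected ones. They also asked whether almost all cubic graphs have such a partition. Using a special optimal partition, studied in Section 3, we prove the following.

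\begin{theorem}\label{thm:adjacent}
Let $G$ be a $3$-connected cubic graph on $n$ vertices. If $\varphi(G)\geqslant n/4+1$, then some minimum decycling set of $G$ contains two adjacent vertices.
\end{theorem}

This settles both the conjecture and the question.

\begin{theorem}\label{thm:coherent}
A $3$-connected cubic graph has a coherent decycling partition if and only if it is upper-embeddable. In particular, a uniformly random cubic graph on $n$ vertices has such a partition with probability tending to $1$ as the even integer $n$ tends to infinity.
\end{theorem}

Theorems \ref{thm:lengths}, \ref{thm:main}, \ref{thm:adjacent} and \ref{thm:coherent} and Corollary \ref{cor:packing} are proved in Section 4.

\section{Decycling sets of $G$ in terms of the multigraph $G/\PP$}

We begin with Lemma \ref{lem:compatible}.

\begin{proof}[\bf Proof of Lemma \ref{lem:compatible}]
Suppose that a cycle $C$ of $G$ avoids $\bigcup_PD_P$. Since each $D_P$ is decycling in $G[P]$, the cycle $C$ is not contained in one part. Hence the edges of $C$ which join different parts form a nonempty closed trail in $G/\PP$. None of them has an end in $\bigcup_PD_P$. This contradicts compatibility.
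\end{proof}

We use Rado's theorem in the following form (see \cite[Chapter 11]{Oxley}). Let $(A_x)_{x\in R}$ be a finite family of subsets of a matroid with rank function $r$. Then the largest independent partial transversal of this family has size
\begin{equation}\label{eq:rado}
\min_{R'\subseteq R}\Bigl(r\bigl(\textstyle\bigcup_{x\in R'}A_x\bigr)+|R\setminus R'|\Bigr).
\end{equation}

\begin{lemma}\label{lem:choice}
Let $Q$ be a multigraph and let $R\subseteq V(Q)$. Assume that
\[
\beta(Q[S])\leqslant|S\cap R|
\]
for every set $S\subseteq V(Q)$ such that $Q[S]$ is connected. Then each vertex of $R$ can choose at most one incident edge in such a way that the edges which are not chosen form a forest.
\end{lemma}

\begin{proof}
In the bond matroid of $Q$, a set $F$ of edges has rank $r(F)=\beta(Q)-\beta(Q-F)$. For $x\in R$, let $A_x$ be the set of edges incident with $x$. If $R'\subseteq R$, then
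\[
r\bigl(\textstyle\bigcup_{x\in R'}A_x\bigr)=\beta(Q)-\beta(Q-R').
\]
Applying the assumption to each component of $Q-R'$, we get $\beta(Q-R')\leqslant|R\setminus R'|$. Hence the minimum in \eqref{eq:rado} is at least $\beta(Q)$. So there is a partial transversal $F$ with $r(F)=\beta(Q)$, which means that $\beta(Q-F)=0$.
\end{proof}

The next lemma shows that an optimal partition satisfies the assumption of Lemma \ref{lem:choice}.

\begin{lemma}\label{lem:merge}
Let $\PP$ be an optimal partition of $V(G)$, let $Q=G/\PP$, and let $R$ be the set of odd parts of $\PP$. Suppose that $S\subseteq\PP$ and that $Q[S]$ is connected. Then
\begin{enumerate}
\item[($a$)] $\beta(Q[S])\leqslant|S\cap R|$,
\item[($b$)] if equality holds in $(a)$, then the union $U$ of the parts in $S$ is even, and replacing these parts by $U$ gives an optimal partition.
\end{enumerate}
\end{lemma}

\begin{proof}
The graph $G[U]$ is connected. Counting its edges and vertices, we obtain
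\[
\beta(U)=\sum_{P\in S}\beta(P)+\beta(Q[S])=2\sum_{P\in S}w(P)-|S\cap R|+\beta(Q[S]).
\]
Since $\PP$ is optimal, $\beta(U)\leqslant2w(U)\leqslant2\sum_{P\in S}w(P)$. This gives $(a)$. If equality holds in $(a)$, then $\beta(U)=2\sum_{P\in S}w(P)$, which gives $(b)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:minmax}]
We prove the inequality by induction on $|V(G)|$. For the graph with no vertices both sides are $0$. Otherwise, choose an optimal partition $\PP$ with as many parts as possible. We first show that
\begin{enumerate}
\item[($*$)] if $P\in\PP$, $\beta(P)>0$ and $v\in P$, then $G[P]$ has a decycling set which contains $v$ and has at most $w(P)$ vertices.
\end{enumerate}
Suppose that $\Phi(G[P]-v)\geqslant w(P)$. Replace $P$ by $\{v\}$ together with the parts of an optimal partition of $G[P]-v$. Since $|P|\geqslant2$, this gives an optimal partition of $V(G)$ with more parts, a contradiction. Hence $\Phi(G[P]-v)\leqslant w(P)-1$. By induction, $G[P]-v$ has a decycling set of size at most $w(P)-1$. Adding $v$ to it proves $(*)$.

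By Lemmas \ref{lem:merge}$(a)$ and \ref{lem:choice}, each odd part can choose at most one incident edge of $G/\PP$ so that the remaining edges form a forest in $G/\PP$. We define a decycling set $D_P$ of $G[P]$ for each part $P$.
\begin{enumerate}
\item[($i_1$)] If $P$ has chosen an edge, apply $(*)$ with $v$ the end of this edge in $P$.
\item[($i_2$)] If $\beta(P)>0$ and $P$ has chosen no edge, apply $(*)$ with any $v\in P$.
\item[($i_3$)] If $\beta(P)=0$, put $D_P=\emptyset$.
\end{enumerate}
Every chosen edge has an end in $\bigcup_PD_P$, so these sets are compatible with $\PP$. By Lemma \ref{lem:compatible},
\[
\varphi(G)\leqslant\sum_{P\in\PP}|D_P|\leqslant\sum_{P\in\PP}w(P)=\Phi(G).
\]

Assume now that $\Delta(G)\leqslant3$. Deleting a vertex of degree at most $3$ lowers the cycle rank by at most $2$. Thus every decycling set of $G$ has at least $w(P)$ vertices in each part $P$, and so $\varphi(G)\geqslant\Phi(G)$.
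\end{proof}

\section{A good partition}

This section is needed only for Theorems \ref{thm:adjacent} and \ref{thm:coherent}. Throughout it, $H$ is a graph with $\Delta(H)\leqslant3$. Thus $\varphi(H)=\Phi(H)$, by Theorem \ref{thm:minmax}.

\begin{definition}\label{def:good}
An optimal partition of $V(H)$ is \textit{good} if, among all optimal partitions, it has the least number of vertices lying in odd parts.
\end{definition}

Fix a good partition $\PP$. Let $Q=H/\PP$ and let $R$ be the set of odd parts.

\begin{lemma}\label{lem:good}
The following conditions are satisfied.
\begin{enumerate}
\item[($a$)] For every $P\in\PP$, the graph $H[P]$ has a decycling set of size at most $w(P)$. If $P$ is odd, this set can be required to contain any one given vertex of $P$.
\item[($b$)] If $Q[S]$ is connected and $S\cap R\neq\emptyset$, then $\beta(Q[S])\leqslant|S\cap R|-1$.
\end{enumerate}
\end{lemma}

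\begin{proof}
Since $\PP$ is optimal, $\Phi(H[P])\leqslant w(P)$. So the first assertion of $(a)$ follows from Theorem \ref{thm:minmax}. Let $P$ be odd, let $v\in P$, and suppose that $\Phi(H[P]-v)\geqslant w(P)$. Replace $P$ by $\{v\}$ together with the parts of an optimal partition of $H[P]-v$. The new partition is optimal. Since $\{v\}$ is even, it has fewer vertices in odd parts, a contradiction. Hence $\Phi(H[P]-v)\leqslant w(P)-1$, and Theorem \ref{thm:minmax} gives the second assertion.

If $(b)$ fails for $S$, then equality holds in Lemma \ref{lem:merge}$(a)$. By Lemma \ref{lem:merge}$(b)$, merging the parts in $S$ gives an optimal partition in which the merged part is even. As $S$ contains an odd part, this contradicts the choice of $\PP$.
\end{proof}

\begin{lemma}\label{lem:prescribe}
The following conditions are satisfied.
\begin{enumerate}
\item[($a$)] Every vertex of an odd part lies in a minimum decycling set of $H$.
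\item[($b$)] If an edge $v_1v_2$ joins two different odd parts, then some minimum decycling set of $H$ contains both $v_1$ and $v_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case $(a)$, let $v_1$ be the given vertex and $P_1$ its part, and put
\[
Q'=Q,\qquad R'=R\setminus\{P_1\}.
\]
In case $(b)$, let $P_1$ and $P_2$ be the parts containing $v_1$ and $v_2$, and put
\[
Q'=Q-v_1v_2,\qquad R'=R\setminus\{P_1,P_2\}.
\]
We check that $Q'$ and $R'$ satisfy the assumption of Lemma \ref{lem:choice}. Let $Q'[S]$ be connected. Then $Q[S]$ is connected too. If $S$ contains no member of $R\setminus R'$, we use Lemma \ref{lem:merge}$(a)$. If it contains exactly one, we use Lemma \ref{lem:good}$(b)$. If it contains two, then we are in case $(b)$ and the edge $v_1v_2$ lies on a cycle of $Q[S]$. Hence, by Lemma \ref{lem:good}$(b)$,
\[
\beta(Q'[S])=\beta(Q[S])-1\leqslant|S\cap R|-2=|S\cap R'|.
\]

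So each part in $R'$ can choose at most one incident edge of $Q'$ in such a way that the remaining edges of $Q'$ form a forest. By Lemma \ref{lem:good}$(a)$, there are decycling sets $D_P$ of $H[P]$, with $|D_P|\leqslant w(P)$, such that $v_i\in D_{P_i}$ for each $P_i\in R\setminus R'$, and such that $D_P$ contains an end of the edge chosen by $P$ whenever $P$ has chosen one. These sets are compatible with $\PP$. By Lemma \ref{lem:compatible}, their union is a decycling set of $H$. Its size is at most $\Phi(H)=\varphi(H)$, so it is a minimum one.
\end{proof}

\section{Final results}

We need two standard facts on embeddings (see \cite[Chapters 3 and 4]{MT}). A connected graph of Euler genus $\gamma$ has a cellular embedding in a closed surface of Euler characteristic $2-\gamma$. The Euler genus of a graph is the sum of the Euler genera of its components. In particular, the Euler genera of vertex-disjoint connected subgraphs of $G$ add up to at most the Euler genus of $G$.

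\begin{lemma}\label{lem:faces}
Let $H$ be a connected graph with $\beta(H)>0$, cellularly embedded with $f$ faces in a closed surface of Euler characteristic $2-\gamma$. Then the boundary of every face contains a cycle, and $2\lceil\beta(H)/2\rceil\leqslant f+\gamma$.
\end{lemma}

\begin{proof}
Suppose that the edges of some facial walk form a tree $T$. A closed walk in a tree passes through each edge an even number of times. Hence both sides of every edge of $T$ lie on this face. It follows that an edge which is next to an edge of $T$ in the cyclic order around a vertex also belongs to $T$. So $T$ contains all edges of $H$ incident with its vertices. As $H$ is connected, $H=T$, a contradiction.

By Euler's formula, $\beta(H)+1=f+\gamma$. This gives the inequality.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:lengths}]
Let $\PP$ be an optimal partition of $V(G)$, and let $P$ be a part with $\beta(P)>0$. Denote by $\gamma_P$ the Euler genus of $G[P]$, and by $\ell_P$ the total length of its edges. Embed $G[P]$ cellularly in a closed surface of Euler characteristic $2-\gamma_P$, and let $f_P$ be the number of faces.

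By Lemma \ref{lem:faces}, we can choose a cycle in the boundary of each face. Each of these cycles has length at least $1$, and every edge lies on at most two faces. Hence $f_P\leqslant2\ell_P$. Using Lemma \ref{lem:faces} again, we get
\[
w(P)\leqslant\frac{f_P+\gamma_P}{2}\leqslant\ell_P+\frac{\gamma_P}{2}.
\]
The other parts have $w(P)=0$. Since the parts are disjoint, Theorem \ref{thm:minmax} yields
\[
\varphi(G)\leqslant\sum_{P\in\PP}w(P)\leqslant\sum_{e\in E(G)}\ell(e)+\frac\gamma2.\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
The first inequality is Theorem \ref{thm:lengths} with $\gamma=0$ and $\ell(e)=1/g$ for every edge $e$. The second is the usual consequence $m\leqslant g(n-2)/(g-2)$ of Euler's formula.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor:packing}]
Let $\PP$ be an optimal partition, and let $P$ be a part with $\beta(P)>0$. By Lemma \ref{lem:faces}, a plane embedding of $G[P]$ has at least $2w(P)$ faces. By the Four Colour Theorem, there are at least $w(P)/2$ of them, no two of which share an edge. Their boundaries contain pairwise edge-disjoint cycles. Taking all parts together, we obtain at least $\Phi(G)/2\geqslant\varphi(G)/2$ pairwise edge-disjoint cycles.
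\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:adjacent}]
Let $u$ be a vertex of a minimum decycling set of $G$, and put $H=G-u$. Then $\varphi(H)=\varphi(G)-1\geqslant n/4$. Moreover, adding $u$ to any minimum decycling set of $H$ gives a minimum decycling set of $G$.

Let $\PP$ be a good partition of $V(H)$, and let $\PP'$ be the partition of $V(G)$ obtained by adding the even part $\{u\}$. For $P\in\PP'$, let $d(P)$ be the number of edges of $G$ with exactly one end in $P$. Since $G$ is $3$-connected, $d(P)\geqslant3$. Since $G$ is cubic, $\beta(P)=(|P|-d(P))/2+1$. Hence
\[
2w(P)-\frac{|P|}{2}=
\begin{cases}
2-d(P)/2\leqslant d(P)/6 & \text{if $P$ is odd},\\
1-d(P)/2\leqslant -d(P)/6 & \text{if $P$ is even}.
\end{cases}
\]
The sum of the left-hand sides over all $P\in\PP'$ is $2\varphi(H)-n/2\geqslant0$. Therefore
\begin{equation}\label{eq:count}
\sum_{P\ \mathrm{odd}}d(P)\geqslant\sum_{P\ \mathrm{even}}d(P).
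\end{equation}

If some edge joins two different odd parts, then the theorem follows from Lemma \ref{lem:prescribe}$(b)$. Otherwise every edge leaving an odd part enters an even part. By \eqref{eq:count}, every edge leaving an even part then enters an odd part. In particular, $u$ has a neighbour $v$ in an odd part. By Lemma \ref{lem:prescribe}$(a)$, $v$ lies in a minimum decycling set of $H$. So some minimum decycling set of $G$ contains both $u$ and $v$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:coherent}]
Let $G$ be a $3$-connected cubic graph on $n$ vertices. By results of Huang and Liu \cite{HL} and of Long and Ren \cite{LR} (see \cite[Theorem 1.1]{NSS}), $G$ is upper-embeddable if and only if $\varphi(G)=\lceil(n+2)/4\rceil$.

Let $J\neq V(G)$ be a decycling set. Suppose that $J$ induces $e$ edges and that the forest $G-J$ has $c\geqslant1$ components. Counting the edges of $G$ gives $3n/2=(3|J|-e)+(n-|J|-c)$, that is,
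\begin{equation}\label{eq:size}
2|J|=n/2+c+e.
\end{equation}
In particular, $\varphi(G)\geqslant\lceil(n+2)/4\rceil$. If $c=1$ and $e\leqslant1$, then \eqref{eq:size} gives $|J|=\lceil(n+2)/4\rceil$. So a graph with a coherent decycling partition is upper-embeddable.

Conversely, let $G$ be upper-embeddable. If $n\equiv2\pmod4$, then every minimum decycling set has $c+e=1$, so $c=1$ and $e=0$. If $n\equiv0\pmod4$, then $\varphi(G)=n/4+1$, and every minimum decycling set has $c+e=2$. By Theorem \ref{thm:adjacent}, one of them has $e\geqslant1$, and hence $c=e=1$. In both cases we obtain a coherent decycling partition.

Finally, with probability tending to $1$, a random cubic graph is $3$-connected (see \cite{Wormald}) and, by a theorem of Bau, Wormald and Zhou \cite{BWZ}, has $\varphi(G)=\lceil(n+2)/4\rceil$. This proves the last assertion.
\end{proof}

\end{document}
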